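\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\spc}{\mathfrak{s}}
\newcommand{\co}{\mathrm{c}}
\newcommand{\ta}{\mathrm{t}}
\newcommand{\rs}{\mathrm{r}}

\title{Wall-crossing for multi-monopoles on arbitrary four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

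\begin{document}

\begin{abstract}
We show that the count of solutions to the multi-spinor Seiberg-Witten equations fails to be a smooth invariant on every closed 4-manifold with $b^+\geq2$ and $b^+-b_1$ odd. For any metric and any spin$^c$ structure of large square, the absolute value of the count with $N$ spinors takes every integer value from $0$ up to a fixed positive multiple of $N$. We prove this by finding all the walls in an open subset of the space of parameters: they are smooth hypersurfaces which cross normally, and the count jumps by one across each. No complex or symplectic structure is used. We also give an example with two spinors on a simply connected K\"ahler surface.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the multi-spinor Seiberg-Witten equations, or multi-monopoles, can escape to infinity by having a large spinor \cite{HW,Taubes16}. This behavior is the reason that they appear in the conjectural enumerative theory of $G_2$ manifolds \cite{DW19}, and it also makes them hard to count. Thakar \cite{Thakar} has recently defined a count of multi-monopoles on 4-manifolds and evaluated it on K\"ahler surfaces. The first question about this count is whether it depends on the choices made in writing down the equations.

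In this paper, we will show that it does, on every 4-manifold for which it is defined. The difficulty is that the count can change only through limiting configurations, whose singular sets are not understood on a general Riemannian manifold. Our idea is to build an auxiliary connection for which a Weitzenb\"ock inequality forces every large solution to lie close to one of finitely many prescribed, nowhere vanishing spinors.

\subsection{The equations and their count}

Throughout, $X$ is a closed, connected, oriented, smooth 4-manifold with $b^+\geq 2$ and $b^+-b_1$ odd. The second condition says that the moduli spaces have even virtual dimension. We fix:
\begin{itemize}
\item a spin$^c$ structure $\spc$, with spinor bundle $W=W^+\oplus W^-$, determinant line $S$ and Clifford multiplication $\rho$;
\item an $SU(N)$-bundle $E\to X$.
\end{itemize}
A \emph{parameter} $\pp=(g,B,\eta)$ consists of a metric, an $SU(N)$-connection on $E$ and a self-dual 2-form. Let $\mathscr P$ be the space of parameters. The unknowns are a spin$^c$ connection $A$ and a section $\Phi$ of $W^+\otimes E$, and the equations are
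\begin{equation}\label{msw}
D_{A\otimes B}\Phi=0,\qquad \rho(F_A^++i\eta)=\mu(\Phi).
\end{equation}
Here $\mu(\Phi)\in\End W^+$ is the trace-free part of $\operatorname{tr}_E(\Phi\Phi^*)$. Solutions modulo $\mathrm{Map}(X,S^1)$ form the moduli space $\mathcal M(X,\pp)$. Given $\spc$ and $N$, we will always take $E$ to be the bundle for which the virtual dimension is zero:
\begin{equation}\label{c2}
c_2(E)=N\,\frac{c_1(\spc)^2-\sigma(X)}8-\frac{1-b_1+b^+}2 .
\end{equation}

Let $\mathscr U\subset\mathscr P$ be the open set of parameters having a neighborhood over which $\|\Phi\|_{L^2}$ is bounded uniformly for all solutions. The signed count of solutions defines a locally constant function $\SW_E(X,\cdot):\mathscr U\to\mathbb Z$, which is the \emph{Seiberg-Witten function} of \cite{Thakar}.

\subsection{Outline and main theorems}

Our main result is the following.

\begin{theorem}\label{values}
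Let $g$ be any metric on $X$, and let $\spc$ be any spin$^c$ structure with $c_1(\spc)^2$ sufficiently large in terms of $g$. Then there is an integer $N_0$ such that, for every $N\geq N_0$, the number $|\SW_E(X,g,B,0)|$ takes each of the values
$$0,\ 1,\ \dots,\ \lfloor N/N_0\rfloor$$
as $B$ varies with $(g,B,0)\in\mathscr U$.

Moreover, every conformal class on $X$ contains a metric for which this holds, for infinitely many $\spc$, with $N_0$ an absolute constant independent of $X$.
\end{theorem}

Thus the count is determined by neither the Seiberg-Witten invariants nor any other invariant of $(X,\spc,E)$. It is nonzero in some chambers even when $X$ has positive scalar curvature or is a connected sum. On a $K3$ surface it vanishes at all the parameters treated in \cite[Corollary 6.7]{Thakar}, but it does not vanish identically.

Theorem \ref{values} comes from a description of all the walls in an open set of parameters. A more precise statement is Theorem \ref{main}.

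\begin{theorem}\label{walls}
In the setting of Theorem \ref{values}, let $n=2\lfloor N/N_0\rfloor$. There are an open set $\mathcal O\subset\mathscr P$, a submersion $\delta=(\delta_1,\dots,\delta_n):\mathcal O\to\mathbb R^n$ with $0$ in its image, and signs $\varepsilon_j=\pm1$, such that:
\begin{enumerate}
\item $\mathcal M(X,\pp)$ is compact for every $\pp\in\mathcal O$;
\item a parameter $\pp\in\mathcal O$ lies in $\mathscr U$ if and only if all $\delta_j(\pp)$ are nonzero, and in that case
$$\SW_E(X,\pp)=\sum_{j\,:\,\delta_j(\pp)>0}\varepsilon_j .$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{correction}
In \cite{Thakar} the count is considered on the larger set $\mathscr U_{cpt}\supset\mathscr U$, the interior of the set of parameters with compact moduli space. By (1) we have $\mathcal O\subset\mathscr U_{cpt}$, and by (2) the count is not locally constant there. So \cite[Theorem 2.2]{Thakar} must be read with $\mathscr U$ in place of $\mathscr U_{cpt}$. This does not affect the K\"ahler computations in that paper, since the proof of \cite[Theorem 4.4]{Thakar} gives a locally uniform bound.
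\end{remark}

Section 2 introduces a quadratic form $Q$ which is non-positive on solutions. In Section 3, we graft many small instantons to make bundles on which $Q$ is positive definite, uniformly in $A$. In Section 4, we couple these bundles to $W^*$, so that a modification of $Q$ vanishes on finitely many prescribed configurations and nowhere else. This makes the index very negative. When $c_1(\spc)^2$ is large, however, some bundles with $Q>0$ have \emph{positive} index, and adding them restores dimension zero without creating solutions. Section 5 contains the a priori estimate and the proofs of Theorems \ref{values} and \ref{walls}. Finally, Section 6 shows that the count already varies when $N=2$ (see Theorem \ref{ranktwo}):

\begin{theorem}
There is a simply connected K\"ahler surface with $b^+=3$, with a spin$^c$ structure and an $SU(2)$-bundle, for which the count is $1$ at one anti-self-dual connection and $0$ at another.
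\end{theorem}

\subsection{Historical background}

In dimension three, the count was defined by Doan \cite{Doan}, and it is known to undergo wall-crossing. Doan and Walpuski proved a wall-crossing formula at transverse, nowhere vanishing Fueter sections \cite{DW20}, and used it to produce singular harmonic $\mathbb Z/2$ spinors \cite{DW21}. Theorem \ref{walls} follows their picture of a wall, and the operator $L_j$ of Section \ref{nondeg} is the linearized Fueter operator that they obtain from the Haydys correspondence \cite{Haydys}. Wilson has constructed multi-monopoles in many chambers on mapping tori \cite{WilsonA,WilsonB}, and on torus bundles his solutions also grow in number linearly with $N$. That the walls have codimension one in general remains a conjecture \cite[Conjecture 1]{WilsonB}.

In dimension four, the moduli spaces were described on K\"ahler surfaces by Bryan and Wentworth \cite{BW} and Thakar \cite{Thakar}. An equivariant count with trivial $E$ was studied in \cite{DGP}, and Nguyen and Thakar \cite{NT} found topological obstructions to compactness on spin manifolds. We know of no earlier proof that the count varies on any simply connected 4-manifold. The grafting of many small instantons is due to Taubes \cite{Taubes82,Taubes84}, and the use of the curvature of an instanton as a source of harmonic spinors in the adjoint bundle is classical. The proofs of Theorems \ref{values} and \ref{walls} do not use the main compactness theorem of \cite{Taubes16}.

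\subsection{Notation and Conventions}

We take $\rho(v)^2=-|v|^2$, and anti-self-dual forms act by zero on $W^+$. We let $F_A$ be \emph{half} the curvature of $S$, so that $F_{A+a}=F_A+da$. This differs from \cite{Thakar} by a rescaling of $\Phi$ and $\eta$. We write $\FF_A=\rho(F_A^+)$, a trace-free Hermitian endomorphism of $W^+$, and $d_af=df+af$. The symmetric real bilinear form associated to $\mu$ is $\mu(\cdot,\cdot)$, so that $\langle h,\mu(\Phi,\Psi)\rangle=\re\langle h\Phi,\Psi\rangle$ for trace-free Hermitian $h$.

When $B$ is understood, $D_A$ is the self-adjoint Dirac operator on $W\otimes E$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\phi\|_{1,A}^2=\|\phi\|^2+\|\nabla_A\phi\|^2$. Changing $B$ changes this norm by a factor bounded independently of $A$. By Kato's inequality, $\|\phi\|_{L^4}\leq C\|\phi\|_{1,A}$ with $C$ independent of $A$.

The letter $K$ denotes absolute constants. The letters $c$ and $C$ denote positive constants which may depend on the fixed data, but never on $A$ or $\Phi$. All three may change from line to line.

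\subsection{AI Use Statement}
This paper was written by an AI system.

\section{The count and the Weitzenb\"ock form}

This section recalls the properties of the count that we need, and records two lemmas which will each be used twice.

\subsection{Geometric preliminaries}

We identify the spinor bundles and self-dual forms of nearby metrics by means of the positive self-adjoint isometry between them. A spin$^c$ connection is then specified by the connection it induces on $S$. Multiplying the metric by a constant only rescales $\Phi$, and so does not affect $\mathscr U$ or the count.

A solution of \eqref{msw} satisfies $\Delta|\Phi|^2\leq C|\Phi|^2$. An $L^2$ bound on $\Phi$ therefore gives pointwise bounds on $\Phi$ and $F_A^+$, and the usual bootstrapping gives compactness (compare \cite[Proposition 2.2]{Taubes16}). The same holds for a convergent sequence of parameters, so the parametrized moduli space is proper over $\mathscr U$. The transversality, orientation and cobordism arguments of \cite[Section 2.2]{Thakar} then define the locally constant function $\SW_E$ on $\mathscr U$. It equals the signed count at any parameter whose moduli space is regular, meaning irreducible and unobstructed.

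For an $SU(r)$-bundle $V$, write
$$\ind V=r\,\frac{c_1(\spc)^2-\sigma(X)}8-c_2(V)$$
for the complex index of the Dirac operator on $W^+\otimes V$. Then \eqref{c2} says that $2\ind E=1-b_1+b^+$. We will also use the Chern-Weil formula
\begin{equation}\label{cw}
\|F_A^+\|^2-\|F_A^-\|^2=\pi^2c_1(\spc)^2 .
\end{equation}

\subsection{A quadratic form}

For a unitary connection $B$ on any Hermitian bundle, define
\begin{equation}\label{Q}
\begin{split}
Q(A,\Phi)&=\|D_A\Phi\|^2-(\FF_A,\mu(\Phi))\\
&=\|\nabla_A\Phi\|^2+\big((\tfrac14\mathrm{scal}+\rho(F_B^+))\Phi,\Phi\big).
\end{split}
\end{equation}
The second line is the Weitzenb\"ock formula. The form $Q$ is additive over direct sums of connections, and it equals $-\|\FF_A\|^2$ on a solution with $\eta=0$. Call $B$ \emph{coercive} if $Q(A,\Phi)\geq c\|\Phi\|^2_{1,A}$ for all $A$ and $\Phi$.

\begin{lemma}\label{expand}
Suppose that $D_{A_*}\Phi_*=0$ and that $\Phi_*$ is nowhere zero. Let $A=A_*+a$ and $\Psi=f\Phi_*+\psi$, where $f$ is a complex function and $\psi\perp\Phi_*$ pointwise. Then, with $\nabla=\nabla_{A_*}$,
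\begin{align*}
\|D_A\Psi\|^2={}&\big(\rho(d^+a),\,\mu(\Psi)-|f|^2\mu(\Phi_*)\big)+\|\rho(d_af)\Phi_*\|^2\\
&-4\re(\nabla_{d_af}\Phi_*,\psi)+Q(A,\psi)+(\FF_{A_*}\psi,\psi).
\end{align*}
\end{lemma}

\begin{proof}
We have $D_A(f\Phi_*)=\rho(d_af)\Phi_*$. Comparing the Weitzenb\"ock formulas for $A$ and $A_*$ gives
$$D_A^2(f\Phi_*)=(d_a^*d_af)\Phi_*-2\nabla_{d_af}\Phi_*+f\rho(d^+a)\Phi_* ,$$
and the first term on the right is orthogonal to $\psi$. Now expand
$$\|D_A\Psi\|^2=\|D_A(f\Phi_*)\|^2+2\re(D_A^2(f\Phi_*),\psi)+\|D_A\psi\|^2,$$
write $\|D_A\psi\|^2=Q(A,\psi)+((\FF_{A_*}+\rho(d^+a))\psi,\psi)$, and collect the terms containing $d^+a$.
\end{proof}

The next lemma is a version of \cite[Lemma 2.20]{Doan}.

\begin{lemma}\label{onto}
Let $V$ be a Hermitian space of dimension at least $3$, and let $\phi\in W_x^+\otimes V$ be nonzero. Then $b\mapsto\rho(b)\phi$ maps $T_x^*X\otimes\mathfrak{su}(V)$ onto $W_x^-\otimes V$.
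\end{lemma}

\begin{proof}
Choose an orthonormal basis of $V$ in which $\phi=u_1\otimes e_1+u_2\otimes e_2$ with $u_1\neq0$. The spinors $\rho(v)u_1$, for real $v$, fill out $W_x^-$. So the elements $b=v\otimes i(e_1e_1^*-e_3e_3^*)$ give $W_x^-\otimes e_1$. For $k>1$, the elements $b=v\otimes(e_ke_1^*-e_1e_k^*)$ give $W_x^-\otimes e_k$ modulo $W^-_x\otimes e_1$.
\end{proof}

\section{Coercive connections}

Our goal here is to construct coercive connections, with estimates good enough that we may later couple them to other bundles.

\subsection{A rapidly decaying instanton}

The curvature of the standard instanton decays like $|x|^{-4}$, and cutting it off costs as much as it gains. We need one more order of decay.

\begin{lemma}\label{model}
There is an anti-self-dual $SU(2)$-connection $I_0$ on $\mathbb R^4$, of charge $7$, with the following properties.
\begin{enumerate}
\item In some gauge near infinity, $I_0=d+\alpha$ with $|\partial^k\alpha|=O(|x|^{-4-k})$. The curvature of $I_0$ has no zeros on the closed unit ball $\mathbb B$.
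\item Let $V$ be the bundle associated to $\mathbb C^2$ or to $\mathfrak{sl}_2(\mathbb C)$. For every imaginary 1-form $a$ and every section $\phi$ of $V$ over $\mathbb B$,
$$\|\phi\|_{L^2(\mathbb B)}\leq K\|(\nabla_{I_0}+a)\phi\|_{L^2(\mathbb B)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\sum_p|x-p|^{-2}$, summed over the eight points $\pm e_1,\dots,\pm e_4$. The ansatz of \cite{JNR} gives an instanton of charge $7$ on $S^4$ whose connection form is a constant linear expression in $d\log u$. The function $u$ is harmonic near $0$ and invariant under signed permutations of the coordinates, so $u=u(0)+O(|x|^3)$. Hence the connection form is $O(|x|^2)$. An orientation-preserving conformal map which sends $0$ to infinity gives the stated decay. A translation and a dilation then arrange the condition on $\mathbb B$.

The connection remains irreducible on $\mathbb B$ \cite[Lemma 4.3.21]{DK}, so its holonomy there is $SU(2)$. By Schur's lemma, $\End_0V$ has no parallel sections over $\mathbb B$. A compactness argument gives $\|h\|\leq K\|\nabla_{I_0} h\|$ for all $h\in L^2_1(\mathbb B,\End_0V)$. Apply this to $h=(\phi\phi^*)_0/|\phi|$. This is a Lipschitz function of $\phi$ which does not see its phase, so $|\nabla_{I_0}h|\leq K|(\nabla_{I_0}+a)\phi|$. Since $|h|^2\geq\frac12|\phi|^2$, we obtain (2).
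\end{proof}

\subsection{Grafting}

Call a metric \emph{normalized} if its injectivity radius is at least $1$ and $|\mathrm{Rm}|,|\nabla\mathrm{Rm}|\leq1$. Every metric becomes normalized when multiplied by a large constant. Call a Hermitian bundle with connection \emph{spinorial} if it is locally a product of two factors: a line bundle with any unitary connection, and a bundle associated to the Levi-Civita connection by a representation of $\mathrm{Spin}(4)$ of dimension at most $16$.

\begin{lemma}\label{gas}
For every sufficiently large $R$ there is $\ell_0(R)>0$ with the following property. If $g$ is normalized and $\ell\leq\ell_0(R)$, there is an $SU(2)$-bundle $T\to X$ with $0\leq c_2(T)\leq K\ell^{-4}\vol(g)$, and a connection $I$ on $T$, such that the following hold with $G=\ell^2F_I^-$.
\begin{enumerate}
\item $|G|\leq K$, $\ |F_I^+|\leq KR^{-5}\ell^{-2}$, and $|d_IG|\leq KR^{-6}\ell^{-1}$.
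\item If $V$ is $T$ or $\mathfrak{sl}(T)$, then every section $\phi$ of the product of $V$ with a spinorial bundle satisfies $\|\phi\|\leq KR^2\ell\,\|\nabla\phi\|$.
\item Every section $\phi$ of a Hermitian bundle with a unitary connection satisfies $\|\phi\|\leq KR^2\big(\||G|\phi\|+\ell\|\nabla\phi\|\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut off $\alpha$ in the annulus $R/2\leq|x|\leq R$. The resulting connection $I_R$ is trivial for $|x|\geq R$. Its self-dual curvature is supported in the annulus, where $|F|\leq KR^{-5}$ and $|\nabla F|\leq KR^{-6}$.

Choose a maximal set of points $p\in X$ at mutual distance at least $4R\ell$. The balls $B(p,2R\ell)$ are disjoint, and the balls $B(p,4R\ell)$ cover $X$ with multiplicity at most $K$. Define $I$ by inserting $I_R$ at each $p$, in normal coordinates scaled by $\ell$, and making it trivial elsewhere. Counting the points gives the bound on $c_2(T)$. In the scaled coordinates, the metric is $C^1$-close to the Euclidean one on the ball of radius $4R$, with an error tending to zero with $\ell$. This gives the first two bounds in (1), and also $|\nabla F_I^+|\leq KR^{-6}\ell^{-3}$. The third bound follows from the Bianchi identity $d_IG=-\ell^2d_IF_I^+$.

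Let $u$ be a function on the Euclidean ball $\mathbb B_{4R}$, with mean $\bar u$. The inequality $\|u-\bar u\|_{L^4}\leq K\|du\|_{L^2}$ is scale invariant. It gives $|\bar u|\leq K(\|u\|_{L^2(\mathbb B)}+\|du\|_{L^2})$, and therefore
$$\|u\|_{L^2(\mathbb B_{4R})}\leq KR^2\big(\|u\|_{L^2(\mathbb B)}+\|du\|_{L^2(\mathbb B_{4R})}\big).$$
Rescale, take $u=|\phi|$, and sum over $p$. By Kato's inequality,
\begin{equation}\label{cores}
\|\phi\|^2\leq KR^4\Big(\ell^2\|\nabla\phi\|^2+\sum_p\int_{B(p,\ell)}|\phi|^2\Big).
\end{equation}
Since $|G|\geq K^{-1}$ on each $B(p,\ell)$, this proves (3).

On $B(p,\ell)$, a spinorial bundle has a trivialization in which its connection is $d+a+O(\ell)$, with $a$ scalar. Apply Lemma \ref{model}(2) to each component of $\phi$ and absorb the error. This gives $\int_{B(p,\ell)}|\phi|^2\leq K\ell^2\int_{B(p,\ell)}|\nabla\phi|^2$, and (2) follows from \eqref{cores}.
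\end{proof}

We will twist by three particular bundles. Given a spin$^c$ connection $A_*$ with $|\FF_{A_*}|\leq1$, they are the trivial line bundle, $S^7$, and
$$U=(W^+)^*\oplus\big((W^-)^*\otimes\mathfrak{sl}(W^+)\big),$$
the last two with the connections induced by $A_*$.

\begin{corollary}\label{coercive}
Let $R\geq K$, and decrease $\ell_0(R)$ if necessary. On the product of $T$ or $\mathfrak{sl}(T)$ with any of these three bundles,
$$Q(A,\phi)\geq\tfrac34\|\nabla_A\phi\|^2\quad\text{and}\quad\|\phi\|\leq\|\nabla_A\phi\|$$
for all $A$ and $\phi$. In particular, these products are coercive. Moreover, for each $q\geq0$ the $SU(2)$-bundle with second Chern class $c_2(T)+q$ has a coercive connection.
\end{corollary}

\begin{proof}
The product of $W^+$ with each of the three bundles is spinorial, for any $A$. By Lemma \ref{gas}(1) and (2), the zeroth order term in \eqref{Q} is bounded by
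$$K(R^{-5}\ell^{-2}+1)\|\phi\|^2\leq K(R^{-1}+R^4\ell^2)\|\nabla_A\phi\|^2 .$$
This proves the first claim. For the second, graft $q$ very small instantons of charge one into a ball on which $I$ is trivial. The new self-dual curvature is as small as we like in $L^2$ \cite{Taubes82}. The proof of Lemma \ref{gas}(2) uses $I$ only on the balls $B(p,\ell)$, so it still applies. The new term in \eqref{Q} is thus an arbitrarily small multiple of $\|\phi\|_{L^4}^2\leq C\|\nabla_A\phi\|^2$.
\end{proof}

\section{Prescribing the limiting configurations}

We now construct the connection at which all of our walls will meet. From here on, $c_1(\spc)^2>0$.

\subsection{One configuration}

Let $E^\co=(W^+)^*\oplus(W^-)^*$, so that $W\otimes E^\co=\End W$. This bundle has two tautological sections,
$$\Phi_*=\id_{W^+}\in\Gamma(W^+\otimes E^\co),\qquad \xi_*=\id_{W^-}\in\Gamma(W^-\otimes E^\co).$$
Note that $\mu(\Phi_*)=0$, and that $|\rho(v)\Phi_*|^2=2|v|^2$ for every complex covector $v$.

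\begin{proposition}\label{block}
Let $g$ be normalized, and let $A_*$ be a spin$^c$ connection such that $\FF_*=\FF_{A_*}$ has norm at most $1$. There is an $SU(30)$-bundle $E_*$, containing $E^\co$ as a summand and with $|c_2(E_*)|\leq K\vol(g)$, and an $SU(30)$-connection on $E_*$, such that
\begin{equation}\label{harm}
D_{A_*}\Phi_*=0,\qquad D_{A_*}\xi_*=\FF_*\Phi_*,
\end{equation}
and such that, for all $A=A_*+a$ and all $\Phi=f\Phi_*+\psi$ with $\psi\perp\Phi_*$,
\begin{equation}\label{blockineq}
Q(A,\Phi)+2\re(D_A\Phi,f\xi_*)\geq c\big(\|d_af\|^2+\|\psi\|_{1,A}^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ and $G$ be as in Lemma \ref{gas}, with $R$ and $\ell$ to be chosen. Put
$$E^\ta=\mathfrak{sl}(T)\otimes U,\qquad E_*=E^\co\oplus E^\ta\oplus(T\otimes S^7).$$
The summands have ranks $4$, $24$, $2$ and determinants $S^{-2}$, $S^{-12}$, $S^{14}$. So $A_*$ and $I$ induce an $SU(30)$-connection $B^0$. The last summand is coercive and we will not couple it to the others, so we omit it from the estimates.

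\emph{Step 1: The connection.} Clifford multiplication identifies $T^*X\otimes\mathbb C$ with $\Hom(W^+,W^-)$. A form $\beta\in\Omega^1(\Hom(V_1,V_2))$ may therefore be defined by prescribing any bundle map $\rho(\beta):W^+\otimes V_1\to W^-\otimes V_2$. Define $\beta_0\in\Omega^1(\Hom((W^+)^*,(W^-)^*))$ by
$$\rho(\beta_0)\varphi=\tfrac12\langle\varphi,\FF_*\rangle\,\xi_*,\qquad\varphi\in\End W^+ .$$
Then $\rho(\beta_0)\Phi_*=0$ and $\rho(\beta_0)^*\xi_*=\FF_*\Phi_*$.

Next, define a parallel map
$$P:\End W^+\oplus\Hom(W^-,W^+)=W^+\otimes E^\co\longrightarrow W^-\otimes U$$
by $P(\varphi,\rho(v)|_{W^-})=(\rho(v)|_{W^+},\ \id_{W^-}\otimes\varphi_0)$, where $\varphi_0$ is the trace-free part of $\varphi$. Its kernel is $\mathbb C\Phi_*$. Define $\beta\in\Omega^1(\Hom(E^\co,E^\ta))$ by $\rho(\beta)=\rho(G)P$ on $W^+\otimes E^\co$. Then $\rho(\beta)\Phi_*=0$.

We claim that $\rho(\beta)\xi_*=0$ as well. Write $G=\frac12\sum G_{ik}e^i\wedge e^k$ and $\rho_i=\rho(e^i)$. The Clifford relations give
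$$-\sum G_{ik}\,\rho_i\rho(v)\rho_k=\rho(G)\rho(v)+\rho(v)\rho(G),$$
and the last term vanishes on $W^+$. Hence the restriction of $\beta$ to $(W^-)^*$ is the form $\beta(e_i)\lambda=-\sum_kG_{ik}\,\lambda\circ\rho_k$. It follows that $\rho(\beta)\xi_*=-2\rho(G)|_{W^+}=0$.

For a constant $m>0$ to be chosen, set
$$B=B^0+(\beta_0-\beta_0^*)+m(\beta-\beta^*).$$
Since $\Phi_*$ and $\xi_*$ are parallel for $A_*\otimes B^0$, we have proved \eqref{harm}.

\emph{Step 2: Cancelling the linear term.} By \eqref{harm},
$$(D_A\Phi,f\xi_*)=(\psi,\rho(d_af)\xi_*)+(\psi,f\FF_*\Phi_*).$$
On the other hand, $(\FF_*,\mu(\Phi))=2\re(f\FF_*\Phi_*,\psi)+(\FF_*\psi,\psi)$. So Lemma \ref{expand} shows that the left side of \eqref{blockineq} equals
$$2\|d_af\|^2+Q(A,\psi)+2\re\big(\psi,\ \rho(d_af)\xi_*-2\nabla_{d_af}\Phi_*\big).$$
Here $\nabla\Phi_*=\beta_0\Phi_*+m\beta\Phi_*$, and the second term takes values in $W^+\otimes E^\ta$. Writing $\psi=\psi^\co+\psi^\ta$, we conclude that the left side of \eqref{blockineq} is at least
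\begin{equation}\label{reduced}
\|d_af\|^2+Q(A,\psi)-K\|\psi^\co\|^2-Km^2\|\psi^\ta\|^2 .
\end{equation}

\emph{Step 3: Positivity.} In this step, $\nabla^0$ and $D^0$ are defined by $A\otimes B^0$. The two components of $D_A\psi$ are
$$D^0\psi^\co+\rho(\beta_0-\beta_0^*)\psi^\co+m\rho(\beta)^*\psi^\ta\quad\text{and}\quad D^0\psi^\ta+m\rho(\beta)\psi^\co .$$
Expand their squares. Then apply \eqref{Q} for $B^0$ to $\psi^\co$, and Corollary \ref{coercive} to $\psi^\ta$. This gives
\begin{align*}
Q(A,\psi)\geq{}&\tfrac34\|\nabla^0\psi\|^2-K\|\psi^\co\|^2-Km^2\|\psi^\ta\|^2\\
&+m^2\|\rho(\beta)\psi^\co\|^2+2m\re\big(\psi^\ta,D^0(\rho(\beta)\psi^\co)\big).
\end{align*}
A real anti-self-dual form acts on $W^-$ as a multiple of an isometry. Since $\psi^\co\perp\ker P$, it follows that $|\rho(\beta)\psi^\co|\geq K^{-1}|G||\psi^\co|$. Since $P$ is parallel and $|d_I^*G|=|d_IG|$, we also have
$$|D^0(\rho(\beta)\psi^\co)|\leq K\big(|d_IG||\psi^\co|+|G||\nabla^0\psi^\co|\big).$$
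Lemma \ref{gas} now gives three estimates:
\begin{align*}
m^2\|\psi^\ta\|^2&\leq Km^2R^4\ell^2\|\nabla^0\psi^\ta\|^2,\\
m^2\|\rho(\beta)\psi^\co\|^2&\geq K^{-1}m^2R^{-4}\|\psi^\co\|^2-Km^2\ell^2\|\nabla^0\psi^\co\|^2,\\
2m\big|\big(\psi^\ta,D^0(\rho(\beta)\psi^\co)\big)\big|&\leq\tfrac14\|\nabla^0\psi^\ta\|^2+Km^2\big(R^{-8}\|\psi^\co\|^2+R^4\ell^2\|\nabla^0\psi^\co\|^2\big).
\end{align*}
So \eqref{reduced} is at least
$$\|d_af\|^2+\big(\tfrac12-Km^2R^4\ell^2\big)\|\nabla^0\psi\|^2+\big(m^2(K^{-1}R^{-4}-KR^{-8})-K\big)\|\psi^\co\|^2 .$$
Choose $R$ large, then $m$ large, then $\ell$ small. This proves \eqref{blockineq}.

All three choices are absolute, so $c_2(T)\leq K\vol(g)$. Finally, $c_2(E_*)$ is a universal linear combination of $c_2(T)$, $c_1(\spc)^2$, $\chi(X)$ and $\sigma(X)$. The last three are bounded by $K\vol(g)$, by \eqref{cw} and the Chern-Weil formulas for $g$.
\end{proof}

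\subsection{Adjusting the index}

For a large absolute constant $K_*$, we make the following assumptions until the end of Section \ref{proofmain}.
\begin{itemize}
\item[(H1)] $g=\lambda g_0$, where $\lambda\geq1$ and $g_0$ is normalized, and $c_1(\spc)^2\geq K_*\vol(g_0)$.
\item[(H2)] $A_1,\dots,A_n$, with $n\geq1$, are spin$^c$ connections. The endomorphisms $\FF_j=\FF_{A_j}$ have norm at most $1$ for $g$, and at some point $x_0$ they are nonzero and pairwise distinct.
\item[(H3)] $N\geq K_*\,n\vol(g)/c_1(\spc)^2$.
\end{itemize}
By \eqref{cw}, $c_1(\spc)^2\leq K\vol(g)$, so we may assume that $N\geq60n$.

Apply Proposition \ref{block} to each $A_j$. We obtain bundles $E_j\supset E_j^\co$ and sections $\Phi_j$, $\xi_j$. Each $E_j$ has index at least $-K\vol(g)$.

Now apply Corollary \ref{coercive} to the metric $g_0$, with absolute choices of $R$ and $\ell$. It gives coercive $SU(2)$- and $SU(3)$-bundles with $c_2\leq K\vol(g_0)$, and they remain coercive for $g$. By (H1), each has index at least $c_1(\spc)^2/16$ times its rank. Add copies of them to $\bigoplus E_j$, including at least one of rank two, until the rank is $N$. By (H3), the index of the sum is at least
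$$\tfrac1{32}Nc_1(\spc)^2-Kn\vol(g)\geq\tfrac14(\chi(X)+\sigma(X))=\tfrac12(1-b_1+b^+).$$
By the last part of Corollary \ref{coercive}, we can lower the index of a coercive rank two summand until equality holds. The sum then satisfies \eqref{c2}, so it is isomorphic to $E$. Let $B$ be the resulting connection on $E$.

Write $E=\bigoplus_jE_j^\co\oplus E^\rs$, and note that $\rank E^\rs\geq26n$. For $\Phi=\sum f_j\Phi_j+\psi$, with $\psi$ orthogonal to every $\Phi_j$, define
$$\mathcal E(A,\Phi)=\sum_j\|d_{A-A_j}f_j\|^2+\|\psi\|_{1,A}^2 .$$
Adding the inequalities for the summands, we find that $B$ has these properties:
\begin{itemize}
\item[(P1)] $D_{A_j}\Phi_j=0$ and $D_{A_j}\xi_j=\FF_j\Phi_j$ for each $j$.
\item[(P2)] $Q(A,\Phi)+2\re\big(D_A\Phi,\sum f_j\xi_j\big)\geq c\,\mathcal E(A,\Phi)$ for all $A$ and $\Phi$.
\item[(P3)] $B$ has no component from $E_i^\co$ to $E_j^\co$ when $i\neq j$.
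\end{itemize}

\begin{lemma}\label{persist}
Suppose that $b\in\Omega^1(\mathfrak{su}E)$ is sufficiently small in $C^0$, and that $\rho(b)\Phi_j=\rho(b)\xi_j=0$ for all $j$. Then $B+b$ satisfies \textup{(P1)} and \textup{(P2)}.
\end{lemma}

\begin{proof}
(P1) is clear. Since $\rho(b)$ is self-adjoint, the left side of (P2) changes by $2\re(D_A\Phi,\rho(b)\psi)+\|\rho(b)\psi\|^2$. By (P1), $\|D_A\Phi\|^2\leq C\mathcal E$. So the change is at most $C\|b\|_{C^0}\mathcal E$.
\end{proof}

\subsection{Nondegeneracy}\label{nondeg}

Consider the real subbundles of rank four
$$\mathcal N_j^+=\{h\Phi_j:\ h\in i\mathbb R\oplus i\,\mathfrak{su}(W^+)\},\qquad\mathcal N_j^-=\rho(iT^*X)\Phi_j ,$$
and let $\mathcal H_j^\pm\subset W^\pm\otimes E$ be their real orthogonal complements. Thus $\phi\in\mathcal H_j^+$ if and only if $\im\langle\phi,\Phi_j\rangle=0$ and $\mu(\Phi_j,\phi)=0$. Both $\mathcal N_j$ and $\mathcal H_j$ are real Clifford modules. Let
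$$L_j:\Gamma(\mathcal H_j^+)\to\Gamma(\mathcal H_j^-)$$
be $D_{A_j}$ followed by orthogonal projection. This operator and its adjoint are of Dirac type, so they have the unique continuation property \cite{Aronszajn}. On $\mathcal N_j$, the symbol of $D_{A_j}$ is that of $d+d^*:\Omega^0\oplus\Omega^+\to\Omega^1$. Therefore
$$\ind_{\mathbb R}L_j=2\ind E-(1-b_1+b^+)=0 .$$
By (P1), $\Phi_j\in\ker L_j$ and $\xi_j\in\ker L_j^*$.

\begin{proposition}\label{generic}
After a small perturbation of $B$ preserving \textup{(P1)--(P3)}, we have $\ker L_j=\mathbb R\Phi_j$ for every $j$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Omega^1(\Hom(\bigoplus E_i^\co,E^\rs))$ be the off-diagonal part of $B$. The map $\rho(\gamma)$ kills every $\Phi_i$ and $\xi_i$.

\emph{Step 1.} We arrange that near $x_0$ these sections span its kernel on $W\otimes\bigoplus E_i^\co$. At $x_0$, the forms $u\in T^*X\otimes W^+$, viewed as 1-forms with values in $\Hom((W^+)^*,\mathbb C)$, which satisfy $\rho(u)\Phi_*=0$ make up a space of complex dimension $6$. The common kernel of these $\rho(u)$ is a subrepresentation of
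$$W\otimes(W^+)^*=\mathbb C\Phi_*\oplus\mathfrak{sl}(W^+)\oplus\Hom(W^+,W^-).$$
The summands are irreducible and inequivalent. A nonzero $u$ acts nontrivially on both $W^+\otimes(W^+)^*$ and $W^-\otimes(W^+)^*$, so the common kernel is $\mathbb C\Phi_*$. The same holds for $(W^-)^*$ and $\xi_*$.

Take bases of these spaces for all $i$, giving $12n$ forms $u_k$, and take independent vectors $e_k\in E^\rs_{x_0}$. Then $\gamma'=\sum u_k\otimes e_k$ has exactly the required kernel at $x_0$. Extend $\gamma'$ over $X$ so that it kills every $\Phi_i$ and $\xi_i$. For all but finitely many $t$, the form $\gamma+t\gamma'$ has the required kernel at $x_0$, and hence nearby. Add $t(\gamma'-\gamma'^*)$ to $B$ for a small such $t$, using Lemma \ref{persist}. Fix a ball $O$ around $x_0$ on which the kernel is as required, and on which the $\FF_i$ are nonzero and distinct.

\emph{Step 2.} Add to $B$ the element of a small open ball in $\Omega^1(\mathfrak{su}E^\rs)$ which minimizes $\sum_j\dim\ker L_j$. This preserves (P1)--(P3) and $\gamma$. By upper semicontinuity, each $\dim\ker L_j$ is now constant under small perturbations of this kind. Differentiating, we obtain
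$$\re(\rho(b)\phi,\zeta)=0\qquad\text{for all } b\in\Omega^1(\mathfrak{su}E^\rs),\ \phi\in\ker L_j,\ \zeta\in\ker L_j^* .$$
Suppose that $\dim\ker L_j\geq2$. As the index is zero, we can choose $\phi\notin\mathbb R\Phi_j$ and $\zeta\notin\mathbb R\xi_j$. By Lemma \ref{onto}, at each point one of the components $\phi^\rs$, $\zeta^\rs$ is zero. So one of them vanishes on a ball $O'\subset O$.

Suppose that $\phi^\rs=0$ on $O'$. The $E^\rs$-component of $L_j\phi=0$ then says that $\rho(\gamma)\phi=0$, so $\phi=\sum f_i\Phi_i$ on $O'$. The equation becomes
$$\sum_i\rho(d_{A_j-A_i}f_i)\Phi_i\in\mathcal N_j^- .$$
For $i\neq j$, the function $f_i$ is parallel for a connection with nonzero curvature, and so it vanishes. The function $f_j$ is real because $\phi\in\mathcal H_j^+$, and the equation then forces $df_j=0$. Unique continuation gives $\phi\in\mathbb R\Phi_j$, a contradiction.

Suppose instead that $\zeta^\rs=0$ on $O'$. In the same way $\zeta=\sum h_i\xi_i$ on $O'$, and
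$$\sum_i\big(\rho(d_{A_j-A_i}h_i)\xi_i+h_i\FF_i\Phi_i\big)\in\mathcal N_j^+ .$$
Hence $h_i=0$ for $i\neq j$, and $h_j$ is constant. It is real, because $\FF_j$ is Hermitian, trace-free and nonzero. So $\zeta\in\mathbb R\xi_j$, again a contradiction.
\end{proof}

We now fix this connection $B$, and put $\pp_0=(g,B,0)$.

\begin{corollary}\label{linear}
Let $\dot a\in L^{4/3}$ be an imaginary 1-form, let $\dot\Phi\in L_1^{4/3}$, and let $t\in\mathbb R$. Suppose that
$$D_{A_j}\dot\Phi+\rho(\dot a)\Phi_j=0,\qquad2\mu(\Phi_j,\dot\Phi)=t\FF_j,\qquad\im\langle\dot\Phi,\Phi_j\rangle=0 .$$
Then $t=0$, $\dot a=0$ and $\dot\Phi\in\mathbb R\Phi_j$.
\end{corollary}

\begin{proof}
Pair the first equation with $\xi_j$. By (P1),
$$0=\re(\dot\Phi,\FF_j\Phi_j)=(\FF_j,\mu(\Phi_j,\dot\Phi))=\tfrac t2\|\FF_j\|^2 .$$
So $t=0$, and $\dot\Phi$ is a section of $\mathcal H_j^+$ with $L_j\dot\Phi=0$. It is smooth by ellipticity, and Proposition \ref{generic} applies.
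\end{proof}

\section{Compactness and wall-crossing}

In this section, we describe the moduli spaces for all parameters near $\pp_0$. Nearness will be measured in the $C^6$ norm.

\subsection{The walls}

For $\pp$ near $\pp_0$, consider the following equations for a triple $(A,\Phi,t)$ with $t\in\mathbb R$:
\begin{equation}\label{ref}
D_A\Phi=0,\quad\mu(\Phi)=t\FF_j,\quad\im\langle\Phi,\Phi_j\rangle=0,\quad\re(\Phi,\Phi_j)=\|\Phi_j\|^2 .
\end{equation}
Only the Dirac operator is taken with respect to $\pp$. We take $A\in L^2_5$ and $\Phi\in L^2_6$, with the first equation valued in $L^2_5$ and the next two in $L^2_6$.

At $\pp_0$ we have the solution $(A_j,\Phi_j,0)$. In the linearization there, the two pointwise equations determine the $\mathcal N_j^+$-component of $\dot\Phi$, and $\dot a$ absorbs the $\mathcal N_j^-$-component of the Dirac equation. What remains is $L_j$, with one more real unknown and one more real equation. So the linearization is Fredholm of index zero, and it is injective by Corollary \ref{linear}. The implicit function theorem gives a unique nearby solution
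$$\big(A_j^\pp,\ \Phi_j^\pp,\ \delta_j(\pp)\big),$$
depending smoothly on $\pp$. As $\pp\to\pp_0$, we have $A_j^\pp\to A_j$ in $C^2$ and $\Phi_j^\pp\to\Phi_j$ in $C^3$. Where $\delta_j(\pp)=0$, the spinor $\Phi_j^\pp$ is harmonic, nowhere zero, and satisfies $\mu=0$. In other words, it is a nonsingular Fueter section.

\begin{lemma}\label{plant}
There is a smooth family of connections $B_s$, for small $s\in\mathbb R^n$, with $B_0=B$, such that at $\pp_s=(g,B_s,0)$ we have
$$A_j^{\pp_s}=A_j,\qquad\Phi_j^{\pp_s}=(1+\tfrac12s_j\FF_j)\Phi_j,\qquad\delta_j(\pp_s)=s_j .$$
In particular, $\delta=(\delta_1,\dots,\delta_n)$ is a submersion near $\pp_0$.
\end{lemma}

\begin{proof}
Let $\Phi_j^s=(1+\frac12s_j\FF_j)\Phi_j$. Since $\FF_j^2$ is a scalar, $\mu(\Phi_j^s)=s_j\FF_j$. The last two conditions in \eqref{ref} also hold. By (P3), $D_{A_j\otimes B}\Phi_j^s$ takes values in $W^-\otimes(E_j^\co\oplus E^\rs)$. By Lemma \ref{onto}, the equation
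$$\rho(b_j)\Phi_j^s=-D_{A_j\otimes B}\Phi_j^s,\qquad b_j\in\Omega^1(\mathfrak{su}(E_j^\co\oplus E^\rs)),$$
has a solution of least pointwise norm. It is smooth in $s$ and zero at $s=0$. Since $b_j$ kills $\Phi_i^s$ for $i\neq j$, we may take $B_s=B+\sum b_j$.
\end{proof}

\subsection{The a priori estimate}

Call $(A,\Phi)$ a \emph{$\theta$-solution} for $\pp$ if each equation in \eqref{msw} holds up to an error of $L^2$ norm at most $\theta$. For $\pp=(g',B',\eta)$, put
$$\mathsf H_j=\rho(F^+_{A_j^\pp}+i\eta),\qquad\epsilon_j=\|\mathsf H_j-\FF_j\|_{C^1},$$
where $\mathsf H_j$ is computed using $g'$. Then $\epsilon_j\to0$ as $\pp\to\pp_0$, and $\epsilon_j=0$ at each $\pp_s$.

\begin{proposition}\label{key}
There are constants $\theta_0$, $C$ and a neighborhood $\mathcal O$ of $\pp_0$ with the following property. Let $(A,\Phi)$ be a $\theta$-solution for $\pp\in\mathcal O$, with $\theta\leq\theta_0$. Then for some $j$ we can write
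$$A=A_j^\pp+a,\qquad\Phi=\tau^{-1/2}\big(f\Phi_j^\pp+\psi\big),$$
where $0<\tau\leq1$, the mean of $|f|^2$ is $1$, $\psi\perp\Phi_j^\pp$ pointwise, and
$$\|d_af\|+\|\psi\|_{1,A}+|\tau-\delta_j(\pp)|\leq C(\epsilon_j\tau+\theta).$$
\end{proposition}

\begin{proof}
If not, there is a sequence of counterexamples with $\pp\to\pp_0$, $\theta\to0$ and $C\to\infty$. We suppress the index of the sequence, and pass to subsequences freely.

\emph{Step 1: The spinor is large.} In this step and the next, all operators and norms are those of $\pp_0$. By \eqref{cw}, $\|\FF_A\|\geq c$ and $\|F_A\|\leq C\|\FF_A\|$. So the curvature equation gives
$$\|\FF_A-\mu(\Phi)\|=o(\|\FF_A\|).$$
In particular $\|\Phi\|_{L^4}\geq c$, and hence $\|\Phi\|_{1,A}\geq c$. The Dirac operator of $\pp$ differs from $D_A$ by $o(1)\nabla_A+o(1)$, so $\|D_A\Phi\|=o(\|\Phi\|_{1,A})$. Substitute these into (P2), and use $\|\Phi\|_{1,A}^2\leq C(\mathcal E+\|\Phi\|^2)$. We obtain
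\begin{equation}\label{coarse}
\mathcal E(A,\Phi)+\|\FF_A\|^2=o(\|\Phi\|^2).
\end{equation}
In particular, $\|\Phi\|\to\infty$.

\emph{Step 2: Only one $\Phi_j$ survives.} Let $f_i$ be the coefficient of $\Phi_i$ in $\Phi/\|\Phi\|$. By \eqref{coarse} and Kato's inequality, $|f_i|$ converges in $L^2_1$ to a constant $c_i$, and these constants are not all zero. For $i\neq j$,
$$d_{A_j-A_i}(f_i\bar f_j)=(d_{A-A_i}f_i)\,\bar f_j+f_i\,\overline{d_{A-A_j}f_j}\longrightarrow0\quad\text{in }L^{4/3}.$$
So $f_i\bar f_j$ converges in $L^1$ to a parallel section for $d_{A_j-A_i}$ of norm $c_ic_j$. This connection is not flat, so $c_ic_j=0$. Thus exactly one $c_j$ is nonzero.

For this $j$, write $(A,\Phi)$ as in the statement, and put $\Psi=\tau^{1/2}\Phi$, $\delta=\delta_j(\pp)$, $\mathsf H=\mathsf H_j$. From now on we use the operators of $\pp$. Define $\nu\geq0$ by
$$\nu^2=\|d_af\|^2+\|\psi\|_{1,A}^2+\tau\|\rho(d^+a)\|^2+(\tau-\delta)^2 .$$
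By \eqref{coarse}, $\tau\to0$ and $\nu\to0$. Since we have a sequence of counterexamples, $\nu>0$ and
\begin{equation}\label{small}
\epsilon_j\tau+\theta=o(\nu).
\end{equation}
The function $f$ is bounded in $L^4$, so the Sobolev embedding $L^{4/3}_1\subset L^2$ gives
\begin{equation}\label{fnorm}
\big\||f|^2-1\big\|\leq C\big\|d|f|^2\big\|_{L^{4/3}}\leq C\nu .
\end{equation}

\emph{Step 3: A G\aa rding inequality.} We have $\|D_A\Psi\|\leq\theta$. Since $\mu(\Phi_j^\pp)=\delta\FF_j$, the curvature equation reads
\begin{equation}\label{curv}
\mu(\Psi)-|f|^2\mu(\Phi_j^\pp)=\tau\rho(d^+a)+\tau(1-|f|^2)\mathsf H+|f|^2(\tau\mathsf H-\delta\FF_j)+\tau e,
\end{equation}
with $\|e\|\leq\theta$. Pair this with $\rho(d^+a)$. The first term on the right gives $\tau\|\rho(d^+a)\|^2$. By \eqref{fnorm} and \eqref{small}, the second and fourth give at most $C\tau^{1/2}\nu^2+\theta\nu=o(\nu^2)$. For the third term, we use the identity
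$$|f|^2da=d(\bar f\,d_af)-\overline{d_af}\wedge d_af$$
and integrate by parts. This bounds its contribution by
$$C\nu\,\|\tau\mathsf H-\delta\FF_j\|_{C^1}\leq C\nu\,|\tau-\delta|+o(\nu^2).$$

Now apply Lemma \ref{expand} with $(A_*,\Phi_*)=(A_j^\pp,\Phi_j^\pp)$. We have $|\rho(d_af)\Phi_j^\pp|\geq|d_af|$, because $\Phi_j^\pp$ is close to $\Phi_j$. Also $Q(A,\psi)\geq\|\nabla_A\psi\|^2-C\|\psi\|^2$. We conclude that
$$\nu^2\leq C\big(\|\psi\|^2+\nu|\tau-\delta|\big)+o(\nu^2),$$
and so
\begin{equation}\label{garding}
\nu\leq C\big(\|\psi\|+|\tau-\delta|\big).
\end{equation}

\emph{Step 4: The linear limit.} We pass to the limit in gauge invariant quantities. Since
$$\nabla_{A_j^\pp}(\bar f\psi)=\overline{d_af}\otimes\psi+\bar f\,\nabla_A\psi ,$$
the sections $\bar f\psi/\nu$ are bounded in $L_1^{4/3}$. They converge weakly in that space, and strongly in $L^1$, to a section $\psi_\infty\perp\Phi_j$. The functions $|\psi|/\nu$ are bounded in $L^2_1$, so they converge in $L^2$. Their limit is $|\psi_\infty|$, because $|f|\to1$ in $L^2$. Thus $\|\psi\|/\nu\to\|\psi_\infty\|$.

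By \eqref{fnorm}, $(|f|^2-1)/2\nu$ converges weakly in $L_1^{4/3}$ to a real function $w$. The 1-forms $\bar f\,d_af/\nu$ converge weakly in $L^{4/3}$ to $dw+\dot a$, with $\dot a$ imaginary. Finally, $(\tau-\delta)/\nu$ converges to a real number $t$. Put $\dot\Phi=w\Phi_j+\psi_\infty$. We have the identities
\begin{align*}
\bar fD_A\Psi&=\rho(\bar f\,d_af)\Phi_j^\pp+D_{A_j^\pp}(\bar f\psi)-\rho(\overline{d_af})\psi,\\
\mu(\Psi)-|f|^2\mu(\Phi_j^\pp)&=2\mu(\Phi_j^\pp,\bar f\psi)+\mu(\psi).
\end{align*}
The last term in each line is $O(\nu^2)$ in $L^1$, and the left side of the first line is $o(\nu)$. The right side of \eqref{curv}, divided by $\nu$, tends to $t\FF_j$ in $L^1$; here we use $\tau\|\rho(d^+a)\|\leq\tau^{1/2}\nu$. Dividing both identities by $\nu$, we obtain in the limit
$$D_{A_j\otimes B}\dot\Phi+\rho(\dot a)\Phi_j=0,\qquad2\mu(\Phi_j,\dot\Phi)=t\FF_j .$$
Also $\im\langle\dot\Phi,\Phi_j\rangle=0$. By Corollary \ref{linear}, $t=0$ and $\psi_\infty=0$. This contradicts \eqref{garding}.
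\end{proof}

\subsection{The moduli spaces}\label{proofmain}

We can now state and prove the precise form of our result.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}. There are a neighborhood $\mathcal O$ of $\pp_0$ in $\mathscr P$ and signs $\varepsilon_j=\pm1$ such that the following hold.
\begin{enumerate}
\item For every $\pp\in\mathcal O$, the moduli space is compact and contains no reducibles.
\item For small $s$, the moduli space $\mathcal M(X,\pp_s)$ is regular. It has exactly one point for each $j$ with $s_j>0$, namely
$$\big[A_j,\ s_j^{-1/2}(1+\tfrac12s_j\FF_j)\Phi_j\big],$$
and the sign of this point is $\varepsilon_j$.
\item A parameter $\pp\in\mathcal O$ lies in $\mathscr U$ if and only if all $\delta_j(\pp)$ are nonzero. In that case, $\SW_E(X,\pp)=\sum_{\delta_j(\pp)>0}\varepsilon_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Shrink $\mathcal O$ so that $C\epsilon_j\leq\frac12$ in Proposition \ref{key}, and so that the preimage under the submersion $\delta$ of each open orthant is connected.

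Apply Proposition \ref{key} with $\theta=0$. Every solution has $\Phi\neq0$, and satisfies $|\tau-\delta_j|\leq\tau/2$ for some $j$. Hence $\delta_j(\pp)>0$ and
\begin{equation}\label{bound}
\|\Phi\|^2\leq C/\tau\leq C/\delta_j(\pp).
\end{equation}
This proves (1). It also shows that $\pp\in\mathscr U$ when all $\delta_j(\pp)$ are nonzero.

The configurations in (2) are solutions by Lemma \ref{plant}, and they are pairwise inequivalent. At $\pp_s$ we have $\epsilon_j=0$, so Proposition \ref{key} says that any solution has $\psi=0$, $d_af=0$ and $\tau=s_j$. Then $|f|=1$, and $f$ is a gauge transformation relating it to the $j$th solution in the list.

To prove regularity, let $(A_j,\Phi)$ be the $j$th solution, and let $(\dot a,\dot\Phi)$ solve the linearized equations there. As $r\to0$, the pair $(A_j+r\dot a,\Phi+r\dot\Phi)$ is an $O(r^2)$-solution. Apply Proposition \ref{key} to it. The index it provides must be $j$, since $\Phi$ is orthogonal to $\Phi_i^{\pp_s}$ for $i\neq j$. The estimate on $\psi$ shows that $\dot\Phi=u\Phi$ for some complex function $u$. The estimate on $d_af$ gives $du+\dot a=0$, so $\re u$ is constant. The estimate on $\tau$ shows that this constant is zero. So $(\dot a,\dot\Phi)$ is an infinitesimal gauge transformation. As the virtual dimension is zero, the solution is unobstructed.

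The $j$th solution is regular and varies continuously over the connected set of small $s$ with $s_j>0$. Its sign $\varepsilon_j$ is therefore constant, which proves (2).

The formula in (3) holds at the parameters $\pp_s$ by (2), and hence on the whole preimage of each open orthant. Finally, suppose that some $\delta_j(\pp)=0$. Every neighborhood of $\pp$ then meets two orthants whose counts differ by $\varepsilon_j$, so $\pp\notin\mathscr U$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{values} and \ref{walls}]
Let $g_0$ be a normalized constant multiple of the given metric, and suppose that $c_1(\spc)^2\geq K_*\vol(g_0)$. Choose a spin$^c$ connection $A_0$. Choose $g=\lambda g_0$, with $\lambda\geq1$, so that $|\FF_{A_0}|\leq\frac12$. For any $n$, small perturbations $A_1,\dots,A_n$ of $A_0$ satisfy (H2). Put
$$N_0=\big\lceil2K_*\vol(g)/c_1(\spc)^2\big\rceil .$$
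For $N\geq N_0$ and $n=2\lfloor N/N_0\rfloor$, (H3) holds. Theorem \ref{main} now gives Theorem \ref{walls}, since constant rescaling of the metric is harmless. At least $n/2$ of the signs $\varepsilon_j$ agree. Making $s_j$ positive for exactly $k$ of these indices, and negative for all other indices, gives $|\SW_E(X,\pp_s)|=k$ for any $k\leq n/2$.

It remains to make $N_0$ absolute. Fix a metric $g_1$. Rational classes are dense in $H^2(X;\mathbb R)$, so there is a line bundle $L$ whose first Chern class $y$ satisfies $0<(y^+)^2\leq2y^2$. Let $\omega$ be the harmonic form representing $y$. For small $\kappa>0$, the conformal metric
$$g_2=\big(|\omega^+|_{g_1}^2+\kappa\big)^{1/2}g_1$$
has $|\omega^+|_{g_2}\leq1$ and $\vol(g_2)\leq3y^2$. Fix a spin$^c$ structure $\spc_0$, and put $\spc=\spc_0\otimes L^q$. For large $q$, we have $c_1(\spc)^2\geq q^2y^2$, and $\spc$ has a connection $A_0$ with $|\FF_{A_0}|_{g_2}\leq Kq$. So we may take $g=2Kq\,g_2$ above, with $g_0$ a fixed normalized multiple of $g_2$. Then (H1) holds for large $q$, and $\vol(g)\leq Kc_1(\spc)^2$. Hence $N_0$ is bounded by an absolute constant.
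\end{proof}

\section{A computation for a K\"ahler surface}

The construction above needs $N$ to be large. In this section, we use the results of \cite{Thakar} to show that the count also varies when $N=2$.

We first recall what we need. Let $(X,g,\omega)$ be a K\"ahler surface with $b_1=0$ and canonical class $K_X$, and let $\spc$ be the canonical spin$^c$ structure twisted by a holomorphic line bundle $L$. Let $B$ be an anti-self-dual connection, defining a holomorphic bundle $\mathscr E$. It is \emph{weakly unobstructed} if no nonzero element of $H^0(\End_0\mathscr E\otimes K_X)$ has rank at most one everywhere. In that case, for large $r$, the count is defined at $(g,B,2r\omega)$ and the moduli space is $\mathbb PH^0(\mathscr E\otimes L)$ \cite[Theorems 3.4, 4.3 and 4.4]{Thakar}. If moreover $h^2(\mathscr O_X)=1$, $\chi(\mathscr E\otimes L)=2$ and $h^0(\mathscr E\otimes L)=1$, then the count is $1$ \cite[Theorem 6.5]{Thakar}.

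Let $Y\to\mathbb P^2$ be a $K3$ surface branched over a smooth sextic, and let $H$ be the pullback of a line. Choose six points of $\mathbb P^2$ in general position, off the sextic, and one preimage of each. Let $X$ be the blow-up of $Y$ at these six preimages, with exceptional curves $e_1,\dots,e_6$. Then $X$ is simply connected, $b^+=3$, $H^2=2$ and $K_X=\sum e_i$.

The class $3H-\sum e_i$ is ample on $X$. Indeed, blowing up the other six preimages gives a double cover of a cubic surface, on which the pullback of the anticanonical class is ample. Our class is its pushforward, and so it is ample by the Nakai-Moishezon criterion. Fix a K\"ahler metric in this class, and put
$$M=H-\sum_{i=1}^6e_i,\qquad M'=e_1+e_2-e_3-e_4 .$$
Both classes have degree $0$ and square $-4$. So $M\oplus M^{-1}$ and $M'\oplus M'^{-1}$ define anti-self-dual connections $B$ and $B'$ on the $SU(2)$-bundle $E$ with $c_2(E)=4$.

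\begin{theorem}\label{ranktwo}
Let $L=M^{-1}$. Then $B$ and $B'$ are weakly unobstructed, and for large $r$,
$$\SW_E(X,g,B,2r\omega)=1,\qquad\SW_E(X,g,B',2r\omega)=0 .$$
\end{theorem}

\begin{proof}
Every section of $2H$ on $Y$ is the pullback of a conic, and no conic passes through the six points. So $K_X+2M=2H-\sum e_i$ is not effective. Nor is $K_X-2M$, since it has negative intersection with the nef class $H$. A section of $K_X\pm2M'$ gives a constant function on $Y$ which vanishes at two points, so it is zero. For both bundles, every trace-free $K_X$-valued endomorphism is therefore diagonal, and has rank two wherever it is nonzero. This proves weak unobstructedness.

For $B$, we have $\mathscr E\otimes L=\mathscr O\oplus M^{-2}$. Since $M\cdot K_X=6$, the Riemann-Roch theorem gives
$$\chi(\mathscr E\otimes L)=2+(2+2M^2+M\cdot K_X)=2=\chi(\mathscr O_X).$$
So the virtual dimension is zero. As $H\cdot M>0$, we have $h^0(\mathscr E\otimes L)=1$, and the count is $1$. For $B'$, both summands of $\mathscr E\otimes L$ have negative intersection with $H$. The moduli space is therefore empty.
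\end{proof}

\begin{remark}
Several questions remain open. We have not determined the signs $\varepsilon_j$, and we do not know whether the count takes infinitely many values for a fixed $\spc$ and $E$. Our general construction says nothing about spin$^c$ structures of small square, or about moduli spaces of positive dimension. Most importantly, Theorem \ref{walls} shows that the walls have codimension one only inside the open set $\mathcal O$. Whether $\mathscr U$ is dense in $\mathscr P$ in virtual dimension zero is still unknown.
\end{remark}

\end{document}
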